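\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\s}{\subseteq}
\newcommand{\too}{\longrightarrow}
\newcommand{\sll}{/\mkern-5mu/}
\newcommand{\slll}{/\mkern-5mu/\mkern-5mu/}
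\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The strata of hyperk\"ahler quotients of $T^*G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We parametrize the strata of the hyperk\"ahler quotient of $T^*G$ by an arbitrary closed subgroup $H$ of $K\times K$, where $G=K_\C$ is semisimple. A stratum is given by a coset of a centralizer in $K$ together with a cuspidal datum, which is governed by an $\fsl_2$-triple. We determine the cuspidal data when $K$ is classical and $H$ has maximal rank, and give large classes of subgroups for which the whole poset of strata is read off from the action of $H$ on $K$.
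\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact connected semisimple Lie group and $G$ its complexification. By work of Kronheimer \cite{kro} and Dancer--Swann \cite{ds1}, $T^*G$ is a hyperk\"ahler manifold on which $K\times K$ acts with a hyperk\"ahler moment map. Every closed subgroup $H\s K\times K$ thus gives a quotient $T^*G\slll H$, which we always take at level zero. It is usually singular, and it decomposes by orbit types into hyperk\"ahler manifolds \cite{ds2}. We call their connected components the {\bf strata}, and order them by $A\le A'$ if $A\s\overline{A'}$.

Mayrand \cite{m1} described the strata in terms of root subsystems when $H=T\times T$, where $T$ is a maximal torus of $K$. He later proved the frontier condition, and gave local models, for the strata of all hyperk\"ahler quotients by actions that complexify \cite{m2} (see also \cite[\S13]{cm}). This covers every $T^*G\slll H$, but it does not say which strata exist. Two related results suggest that they should be visible on the base of the cotangent bundle. The zero level in a real cotangent bundle has the same orbit types as the base \cite{prs}, and for a $2$-large action on a smooth affine variety, the reduction of the cotangent bundle is determined by the quotient of the base \cite{fl}. On the other hand, complex symplectic reductions of small representations can be reducible \cite{bec,hss}, as with the baryonic branches of gauge theory \cite{aps}.

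In this paper, we parametrize the strata for every closed subgroup $H$. The stabilizer of a point $k\in K$ fixes a coset of a connected centralizer through $k$, which we call a {\bf flat}. We will show that the poset of $H$-orbits of flats embeds in the poset of strata, and that each stratum has a well-defined flat as its support. The strata with a given support correspond, modulo a finite group, to the {\bf cuspidal} strata of a linear quotient. These are characterized by an $\fsl_2$-triple satisfying a character identity.

For many subgroups, only the trivial cuspidal stratum occurs, so that the poset of strata is the poset of flats. This holds for all $H\s T\times K$, for symmetric subgroups, and for all subgroups of maximal rank in type $A$. When $H=T\times L$ with $L$ a Levi subgroup, the answer is expressed by root subsystems, and $L=T$ gives back the results of \cite{m1}. It fails in general, even in maximal rank: for $K=\Sp(n)$ the quotient can have exponentially many irreducible components, not all of the same dimension. We will show, however, that for classical $K$ and $H$ of maximal rank, all non-trivial cuspidal strata come from one elementary construction.

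Two things are left open. For other pairs $(K,H)$, such as exceptional $K$ with general $H$ of maximal rank, we characterize the cuspidal strata but do not list them. Also, when $A$ does not meet $K/H$ and $A'$ has a strictly larger support, we give no criterion for $A\le A'$.

The word ``cuspidal'' and the shape of the parametrization are borrowed from the generalized Springer correspondence \cite{lus}. For classical groups we use the symmetric quivers of Derksen--Weyman \cite{dw}, and an equivariant form of a standard inequality for simple modules over preprojective algebras \cite{cb}.

\subsubsection*{Organization of the paper} We collect the background in \S\ref{sec:prelim} and state the results in \S\ref{sec:results}. The parametrization is proved in \S\ref{sec:flats}, cuspidal strata are studied in \S\ref{sec:cusp}, and \S\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

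\subsection{Slices and orbit types}\label{sec:luna}

Let $\Gamma$ be a complex reductive group, $X$ a smooth affine $\Gamma$-variety, and $\pi:X\to X\sll\Gamma$ the quotient map. A subset of $X$ is {\bf saturated} if it is a union of fibres of $\pi$. The {\bf type} of a point of $X\sll\Gamma$ is the conjugacy class of stabilizers on the closed orbit above it, and the points of a given type form a {\bf piece}. Let $X^{\langle Q\rangle}$ be the set of points with closed orbit and stabilizer $Q$. By Luna's slice theorem \cite[\S III]{lun}, \cite[\S6]{pv}, the pieces are finite in number and Zariski-locally-closed. Moreover, $X^{\langle Q\rangle}$ is Zariski-open in $X^Q$ and is a principal $N_\Gamma(Q)/Q$-bundle over the piece of type $(Q)$. We also need the holomorphic form of Luna's fundamental lemma.

\begin{proposition}[{\cite[\S5]{sno}}]\label{prop:snow}
Let $\varphi:X\to X'$ be an equivariant holomorphic map of smooth affine $\Gamma$-varieties. Suppose that $\Gamma x$ and $\Gamma\varphi(x)$ are closed, and that $\varphi$ is injective on $\Gamma x$ and locally biholomorphic at $x$. Then $\varphi$ is a biholomorphism between saturated open neighbourhoods of $x$ and $\varphi(x)$.
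\end{proposition}

Suppose that $X$ is symplectic with moment map $\mu_\C$, and give $\mu_\C^{-1}(0)\sll\Gamma$ its reduced structure. Its piece of type $(Q)$ is the symplectic reduction of $X^{\langle Q\rangle}$ by the free action of $N_\Gamma(Q)/Q$, and is therefore smooth. Hence the {\bf strata}, i.e.\ the connected components of the pieces, are finitely many smooth irreducible locally closed subvarieties. In particular, their Zariski and Euclidean closures agree.

\subsection{The quotients $T^*G\slll H$}

From now on, $H$ is a closed subgroup of $K\times K$ with Lie algebra $\h$, and $\Gamma=H_\C$. It acts on $T^*G=G\times\g^*$ by $(a,b)\cdot(g,\xi)=(agb^{-1},\Ad_b^*\xi)$. Let $\mu=(\mu_\R,\mu_\C)$ be the moment map induced from that of $K\times K$, so that $\mu_\C$ is the usual moment map of a cotangent bundle, and put
\[
\D:=T^*G\slll H=\mu^{-1}(0)/H .
\]
A partition satisfies the {\bf frontier condition} if the closure of each member is a union of members.

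\begin{theorem}[{Mayrand \cite[Theorem 3.1]{m1}, \cite[Theorems 1.2 and 1.3]{m2}}]\label{thm:may}\
\begin{itemize}
\item[(1)] Each $y\in\mu^{-1}(0)$ has a closed $\Gamma$-orbit and stabilizer $\Gamma_y=(H_y)_\C$. The induced map $\D\to\mu_\C^{-1}(0)\sll\Gamma$ is a homeomorphism matching the orbit type pieces.
\item[(2)] The strata of $\D$ satisfy the frontier condition.
\item[(3)] For $y\in\mu^{-1}(0)$, a small saturated neighbourhood of $y$ is determined, as a complex Hamiltonian $\Gamma$-manifold, by $\Gamma_y$ and the symplectic $\Gamma_y$-module $T_y(\Gamma y)^\omega/T_y(\Gamma y)$.
\end{itemize}
\end{theorem}

The stabilizer in $K\times K$ of a point of $K\s G\s T^*G$ fixes no non-zero vector of $\fk\oplus\fk$, because $K$ is semisimple. Hence $K\s\mu^{-1}(0)$. Writing $B:=G\sll\Gamma$, the zero section and the bundle projection give
\[
K/H\s B\s\D\qquad\text{and a retraction}\qquad p:\D\too B .
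\]

\subsection{Lie theoretic notation}

We write $(\cdot,\cdot)$ for the Killing form of $\g$. Let $T$ be a maximal torus of $K$ with Lie algebra $\ft$, root system $\Phi$ and Weyl group $W$. A {\bf root subsystem} is a subset $\Psi$ with $\Z\Psi\cap\Phi=\Psi$. It determines a connected semisimple subgroup $K_\Psi\s K$, with complexification $G_\Psi$, maximal torus $T_\Psi=T\cap K_\Psi$ and Weyl group $W_\Psi$. If $Z_\Psi\s T$ is the common kernel of the roots in $\Psi$, then the roots trivial on $Z_\Psi$ are exactly those in $\Psi$ \cite[proof of Lemma 5.4]{m1}. Finally, $P_j$ denotes the irreducible $\fsl_2$-module of dimension $j+1$.

\section{Statement of results}\label{sec:results}

We begin with the question of \cite[\S3]{m1}, which concerns the pieces themselves rather than their connected components. It is a short consequence of Theorem \ref{thm:may}.

\begin{theorem}\label{thm:frontier}
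For every $H$, the orbit type pieces of $\D$ have pure dimension and satisfy the frontier condition.
\end{theorem}

Let $k\in K$, $S=H_k$ and $R=S_\C$. The second projection embeds $R$ in $G$, and we let $R$ act on $\g$ in this way. The {\bf flat} of $k$ is the component of the fixed point set $K^S$ through $k$, namely
\[
F=F_k:=k\,Z_K(S)^0 .
\]
The group $S$ is the pointwise stabilizer of $F$. We call a point of $F$ {\bf generic} if its stabilizer is $S$. Let $\cF$ be the set of $H$-orbits of flats, ordered by $[F]\le[F']$ if $hF\s F'$ for some $h\in H$. Put
\[
N_F:=\{h\in H:hF=F\},\qquad d_F:=\dim F-\dim N_F/S .
\]
For $x\in G$, the orthogonal complement of the $\Gamma$-orbit in $T_xG\cong\g$ is
\[
\nu_x:=\{\xi\in\g:(\Ad_x\xi,-\xi)\perp\h\}.
\]
We have $\nu_k=\nu_k^R\oplus V$, where $\dim\nu_k^R=d_F$ and $V$ is an orthogonal $R$-module with $V^R=0$. Identify $T^*V=V\oplus V=V\otimes P_1$, and consider the linear quotient
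\[
Y_F:=\{(u,v)\in V\oplus V:(Xu,v)=0\text{ for all }X\in\fr\}\sll R
\]
with its projection $p_V:Y_F\to V\sll R$, $[u,v]\mapsto[u]$. We say that a stratum $C$ of $Y_F$ is {\bf cuspidal} if $p_V(C)=\{0\}$. For example, the origin is a cuspidal stratum.

We will see that the isomorphism class of $V$ does not depend on the generic point $k$. So every $n\in N_F$ gives a linear automorphism of $V$ which intertwines conjugation by $n$ on $R$, and which is unique up to the connected group $\GL(V)^R$. In this way $N_F$ permutes the cuspidal strata, through its finite group of components.

\begin{theorem}\label{thm:main}
Let $H$ be any closed subgroup of $K\times K$. There is a bijection
\[
\coprod_{[F]\in\cF}\{\text{cuspidal strata of }Y_F\}/N_F\too\{\text{strata of }\D\},\qquad(F,C)\longmapsto\D_{F,C},
\]
with the following properties.
\begin{itemize}
\item[(1)] $\D_{F,C}$ has the same stabilizer as $C$, and real dimension $4d_F+\dim_\R C$.
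\item[(2)] $\D_F:=\D_{F,\{0\}}$ contains the images of the generic points of $F$. The $\D_F$ are exactly the strata that meet $K/H$.
\item[(3)] $\D_F\le\D_{F',C'}$ if and only if $[F]\le[F']$.
\item[(4)] If $\D_{F,C}\le\D_{F',C'}$, then $[F]\le[F']$. Moreover, $\D_{F,C}\le\D_{F,C'}$ if and only if $C\le nC'$ for some $n\in N_F$.
\end{itemize}
\end{theorem}

Next, we describe the cuspidal strata. Let $z\in V\otimes P_1$ be a point of the zero level with closed orbit. Let $Q$ be its stabilizer, $\fz:=\fr^Q$ the centralizer of $Q$ in $\fr$, and $N_Q:=N_R(Q)/Q$.

\begin{theorem}\label{thm:cusp}
The stratum $C$ through $[z]$ is cuspidal if and only if there is a homomorphism $\rho:\fsl_2\to\fz$ such that
\begin{itemize}
\item[(a)] $z$ is invariant under the diagonal action of $\fsl_2$ on $V^Q\otimes P_1$, and
\item[(b)] the $\fsl_2$-modules $V^Q\otimes P_1$ and $\fz\oplus\fz$ are isomorphic up to trivial summands.
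\end{itemize}
In that case, $C$ is a connected component of the symplectic reduction of the set of $\fsl_2$-invariant points of $(V\otimes P_1)^{\langle Q\rangle}$ by the centralizer of $\rho$ in $N_Q$. Its complex dimension is $-2\tr(\sigma\,|\Lie N_Q)$, where $\sigma$ is the image of $\mathrm{diag}(i,-i)\in\SL_2$ under $\rho$.
\end{theorem}

Condition (b) clearly holds in the following situation, which we call {\bf elementary}. The map $\rho$ is the diagonal embedding in an ideal $\fsl_2^{\,n}$ of $\fz$, and
\[
V^Q=(E_1\otimes U_1)\oplus\cdots\oplus(E_n\otimes U_n),
\]
where $E_i$ is the standard module of the $i$th copy of $\fsl_2$ and $U_i$ is a two-dimensional module for the complementary ideal.

\begin{theorem}\label{thm:classical}
Suppose that $\g$ has no exceptional simple factor and that $H\supseteq T\times T$. Then every cuspidal stratum $C\ne\{0\}$ is elementary. It is the quotient by a finite group of a Zariski-open subset of a product of copies of $\C^2$ and of minimal nilpotent orbits of algebras $\fsl_r$ and $\fso_r$.
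\end{theorem}

\begin{theorem}\label{thm:flat}
Suppose that one of the following holds.
\begin{itemize}
\item[(1)] $\Lie H_k$ is abelian for all $k\in K$; for example, $H\s T\times K$.
\item[(2)] $\h$ is the fixed point algebra of an involution of $\fk\oplus\fk$.
\item[(3)] All simple factors of $\g$ are of type $A$, and $H\supseteq T\times T$.
\end{itemize}
Then $[F]\mapsto\D_F$ is an isomorphism from $\cF$ to the poset of strata of $\D$. In particular, $\D$ has a connected open dense stratum $\D_{\mathrm{top}}$, of real dimension $4\dim K/H$.
\end{theorem}

For a torus times a Levi subgroup, the result can be expressed with roots.

\begin{theorem}\label{thm:levi}
Let $H=T\times Z_K(\eta)$, where $\eta\in\ft$. The strata of $\D$ correspond to the pairs $(\Psi,O)$, where $\Psi$ is a root subsystem and $O$ is a $W_\Psi$-orbit in $W\eta$ on which no irreducible component of $\Psi$ vanishes identically. The order is inclusion in both entries. For $\eta'\in O$, the stratum of $(\Psi,O)$ is isomorphic as a hyperk\"ahler manifold to
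\[
\bigl(T^*G_\Psi\slll(T_\Psi\times Z_{K_\Psi}(\eta'))\bigr)_{\mathrm{top}},
\]
and has real dimension $4(|\{\alpha\in\Psi:\alpha(\eta')\ne0\}|-\rk\Psi)$.
\end{theorem}

If $\eta$ is regular, each $\Psi$ occurs with $|W:W_\Psi|$ orbits $O$. The union of these strata is the set $\D(\g)_\Psi$ of \cite{m1}, and we recover Theorems 3.5 and 3.6 of that paper.

\section{Strata and flats}\label{sec:flats}

\subsection{The frontier condition}

\begin{proof}[Proof of Theorem \ref{thm:frontier}]
Let $y\in\mu^{-1}(0)$ and $Q=\Gamma_y$. Left translation identifies $T_y(T^*G)$ with $\g\oplus\g^*$, where $Q$ acts through the second projection. So the module in Theorem \ref{thm:may}(3) has class $\g+\g^*-\h_\C/\fq-(\h_\C/\fq)^*$, which depends only on $Q$. Isomorphic symplectic modules of a complex reductive group are symplectically isomorphic. Hence any two points of a piece have neighbourhoods in $\D$ related by a homeomorphism that matches the two points and preserves every piece. Both claims follow.
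\end{proof}

\subsection{Flats and the quotient $B$}

Let $S$ be a closed subgroup of $H$ and $R=S_\C$. The polar decomposition $G=K\exp(i\fk)$ is $K\times K$-equivariant. So the components of $G^R$ are the sets $F_\C:=F\exp(i\fk^S)$, where $F$ is a component of $K^S$. Each $F$ is a coset of a compact connected group and is Zariski-dense in $F_\C$. Put
\[
F^\circ:=F_\C\cap G^{\langle R\rangle},\qquad\Sigma_F:=\pi(F^\circ)\s B .
\]
If the Zariski-open subset $F^\circ$ of $F_\C$ is non-empty, then it meets $F$, so $F$ is a flat with pointwise stabilizer $S$. Conversely, for such a flat, $F^\circ$ contains the generic points of $F$ by Theorem \ref{thm:may}(1).

\begin{lemma}\label{lem:flats}
The map $[F]\mapsto\Sigma_F$ is a bijection from $\cF$ to the set of connected components of the pieces of $B$. If $k$ is generic in $F$ and $F'$ is a flat, then
\[
\pi(k)\in\overline{\Sigma_{F'}}\iff Hk\cap F'\ne\emptyset\iff[F]\le[F'] .
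\]
\end{lemma}

\begin{proof}
Every reductive subgroup of $\Gamma$ is conjugate to some $R=S_\C$ with $S\s H$. The non-empty sets $F^\circ$ are the connected components of $G^{\langle R\rangle}$, which is a principal bundle over the piece of type $(R)$. So the $\Sigma_F$ are the connected components of the pieces.

Let $S'$ be the pointwise stabilizer of $F'$. If $hk\in F'$, then $H_{hk}\supseteq S'$, so $hF=F_{hk}\s F'$. This gives the second equivalence. Also, $\pi(F')\s\overline{\Sigma_{F'}}$, because $F'^\circ$ is dense in $F'_\C$.

Now suppose that $\pi(k)\in\overline{\Sigma_{F'}}$. For each component $X$ of $(T^*G)^{S'}$, the image of $X\cap\mu^{-1}(0)$ in $\D$ is closed, since $H$ is compact. These finitely many images cover the piece of type $(S')$. Their intersections with it are pairwise equal or disjoint, because two points with stabilizer $S'$ in one orbit differ by an element of $N_H(S')$. Hence the connected set $\Sigma_{F'}$, and with it its closure, lies in the image given by $X=F'_\C\times(\g^*)^{S'}$. Thus $Hk$ meets $X\cap K=F'$.

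Finally, if $\Sigma_F=\Sigma_{F'}$, then $[F]\le[F']\le[F]$. Flats are compact connected manifolds, so $[F]=[F']$.
\end{proof}

\begin{lemma}\label{lem:support}
For each stratum $A$ of $\D$, there is a unique $[F]\in\cF$ such that
\[
p(\overline A)=\overline A\cap B=\overline{\Sigma_F}.
\]
\end{lemma}

\begin{proof}
Scaling the fibres of $T^*G$ commutes with $\Gamma$ and preserves $\mu_\C^{-1}(0)$. It induces a $\C^*$-action on $\D$ which preserves each stratum and satisfies $\lim_{t\to0}t\cdot y=p(y)$. Hence $p(\overline A)=\overline A\cap B$, and this set is closed and irreducible. Each $\Sigma_F$ is connected and of constant type, so it lies in one stratum of $\D$. By Theorem \ref{thm:may}(2), $\overline A\cap B$ is then a finite disjoint union of locally closed sets $\Sigma_F$. Exactly one of them is dense.
\end{proof}

We call $[F]$ the {\bf support} of $A$.

\subsection{The strata with a given support}

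Fix a flat $F$ with pointwise stabilizer $S$, and let $R=S_\C$. The group $N:=\{\gamma\in\Gamma:\gamma F_\C=F_\C\}$ is a union of components of $N_\Gamma(R)$, and its orbits are the fibres of $F^\circ\to\Sigma_F$. The polar decomposition of $N_\Gamma(R)$ gives $N=N_FN^0$.

The spaces $\nu_x=\nu_x^R\oplus V_x$ form an $N$-equivariant bundle of $R$-modules over the connected manifold $F^\circ$. So every $V_x$ is isomorphic to $V$, uniquely up to $\GL(V)^R$. A stratum $C$ of $Y_F$ thus determines a stratum $C_x$ in the reduction $Y_x$ of $T^*V_x$, and $n(C_x)=(nC)_{nx}$ for $n\in N$. Here $N^0$ acts trivially on the set of strata, by continuity.

Let $F^\bullet\s F^\circ$ be the set of $x$ such that the Killing form is non-degenerate on $\nu_x$. It is Zariski-open and $N$-invariant, and it contains the generic points of $F$. Its image $\Sigma^\bullet$ is Zariski-open and dense in $\overline{\Sigma_F}$. For $x\in F^\bullet$, the space $\nu_x$ is complementary to the orbit, so Proposition \ref{prop:snow} applies to
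\[
\varphi_x:\Gamma\times_R\nu_x\too G,\qquad[\gamma,\xi]\longmapsto\gamma\cdot(x\exp\xi).
\]
It identifies a neighbourhood $B'$ of $\pi(x)$ with $\Omega\times\Omega'$, where $\Omega$ is a ball in $\nu_x^R$ and $\Omega'$ is a neighbourhood of $0$ in $V_x\sll R$. The points of type $(R)$ form the closed subset $\Omega\times\{0\}$, which is therefore $\overline{\Sigma_F}\cap B'$. The reduction of $T^*(\Gamma\times_R\nu_x)$ by $\Gamma$ is that of $T^*\nu_x$ by $R$. So the cotangent lift of $\varphi_x$ gives a homeomorphism
\begin{equation}\label{eq:model}
T^*\Omega\times p_{V_x}^{-1}(\Omega')\cong p^{-1}(B')
\end{equation}
over $B'$ which preserves stabilizers. Near a point $(\zeta,c)$ with $c\in C_x$, it identifies the stratum of $\D$ with $T^*\Omega\times C_x$, because nearby stabilizers are conjugate in $R$ to subgroups of that of $c$. On the fibre over $\pi(x)$, it restricts to a homeomorphism
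\[
e_x:(\nu_x^R)^*\times p_{V_x}^{-1}(0)\too p^{-1}(\pi(x)).
\]
The formula for $\varphi_x$ shows that $e_x$ depends continuously on $x$, and that $e_{nx}\circ n=e_x$ for $n\in N$.

\begin{lemma}\label{lem:local}
Let $A$ be the stratum of $\D$ through a point $(\zeta,c)$ of \eqref{eq:model}, where $c\in C_x$. Then $A$ has support $[F]$ if and only if $C$ is cuspidal.
\end{lemma}

\begin{proof}
Since $A$ and $C$ are irreducible, both inclusions $p(A)\s\overline{\Sigma_F}$ and $p_V(C)\s\{0\}$ can be tested near the given point. By \eqref{eq:model}, they are equivalent. When they hold, $p(A)$ meets $\Sigma_F$, so $p(\overline A)\supseteq\Sigma_F$ by the proof of Lemma \ref{lem:support}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a cuspidal stratum $C$, let $\cE_C$ be the bundle over $F^\bullet$ with fibres $(\nu_x^R)^*\times C_x$. It is a connected manifold, and the maps $e_x$ give a continuous map $e:\cE_C\to\D$ with image of constant type. Let $\D_{F,C}$ be the stratum containing this image. By Lemma \ref{lem:local}, it has support $[F]$. The fibres of $F^\bullet\to\Sigma^\bullet$ are $N$-orbits and each $e_x$ is injective. Therefore $e(\cE_C)$ and $e(\cE_{C'})$ are equal if $C'\in N_FC$, and disjoint otherwise.

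Let $A$ be any stratum with support $[F]$. The set $A^\bullet:=A\cap p^{-1}(\Sigma^\bullet)$ is non-empty and Zariski-open in $A$, hence connected. By Lemma \ref{lem:local}, it is a union of sets $e(\cE_C)$. We claim that each of them is open in $A$. Indeed, the restriction of $\cE_C$ to a local section of $F^\bullet\to\Sigma^\bullet$ is a manifold of real dimension $4d_F+\dim_\R C$, on which $e$ is injective. By \eqref{eq:model}, this is also the dimension of $A$, so the claim follows from invariance of domain. Hence $A^\bullet=e(\cE_C)$ for a single $N_F$-orbit of cuspidal strata. This proves the bijection and (1).

Every $k\in K$ is generic in its own flat, and $e_k(0,0)=[k]$. This gives (2). For generic $k\in F$, the frontier condition and Lemma \ref{lem:support} show that
\[
\D_F\le\D_{F',C'}\iff[k]\in\overline{\D_{F',C'}}\iff\pi(k)\in\overline{\Sigma_{F'}},
\]
so (3) follows from Lemma \ref{lem:flats}. In particular $\D_F\le\D_{F,C}$, which with (3) gives the first part of (4). For the second part, note that if $C''$ is cuspidal, then the subset $T^*\Omega\times C''_x$ of \eqref{eq:model} is connected, and so lies in $\D_{F,C''}$. By Lemma \ref{lem:local}, the part of $\D_{F,C'}$ over $B'$ is therefore $T^*\Omega\times\bigcup_{n\in N_F}(nC')_x$. It remains to take closures.
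\end{proof}

\section{Cuspidal strata}\label{sec:cusp}

\subsection{The action of $\SL_2$}

Since $V$ is orthogonal, the action of $\SL_2$ on the second factor of $V\otimes P_1$ preserves the symplectic form and the moment map. It commutes with $R$, so it acts on $Y_F$ and preserves each stratum.

\begin{lemma}\label{lem:sl2}
A stratum $C$ is cuspidal if and only if $\SL_2$ acts trivially on it.
\end{lemma}

\begin{proof}
If $C$ is cuspidal, the invariant function $(u,u)$ vanishes on $C$. Up to a constant factor, this function is the Hamiltonian of the unipotent subgroup $(u,v)\mapsto(u,v+tu)$. So that subgroup acts trivially on the symplectic manifold $C$, and its conjugates generate $\SL_2$. Conversely, suppose that the diagonal torus fixes $[u,v]$. Then $f(tu)=f(u)$ for all $f\in\C[V]^R$ and $t\in\C^*$, so $f(u)=f(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
The algebra $\fz$ is reductive, $\fz\cap\fq$ is central in it, and $\fn:=\Lie N_Q=\fz/(\fz\cap\fq)$. So homomorphisms from $\fsl_2$ to $\fz$ and to $\fn$ correspond bijectively. Let $\cZ$ be the zero level in $(V\otimes P_1)^{\langle Q\rangle}$. By \S\ref{sec:luna}, it is smooth, $C$ is a component of $\cZ/N_Q$, and $T_{[z]}C$ is the only cohomology of the complex
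\[
0\too\fn\too V^Q\otimes P_1\too\fn^*\too0 .
\]

If $\SL_2$ fixes $[z]$, then the stabilizer of $z$ in $N_Q\times\SL_2$ projects bijectively to $\SL_2$, because $N_Q$ acts freely. It is thus the graph of a homomorphism. Hence $[z]$ is fixed if and only if some $\rho$ satisfies (a), and $\rho$ is then unique. In that case the complex is equivariant for the diagonal action, so
\begin{equation}\label{eq:tangent}
T_{[z]}C=V^Q\otimes P_1-2\fn
\end{equation}
in the representation ring of $\SL_2$. Thus (b) says that $T_{[z]}C$ is a trivial module. A reductive group acts trivially on a smooth connected variety if and only if it has a fixed point with trivial tangent representation. The first claim now follows from Lemma \ref{lem:sl2}. Since $\mathrm{diag}(i,-i)$ has trace zero on $P_1$, the dimension formula follows from \eqref{eq:tangent}.

Suppose that $C$ is cuspidal. For any $\rho'$, let $\cZ_{\rho'}$ be the fixed point set in $\cZ$ of the corresponding diagonal action. The part of $\cZ_{\rho'}$ lying over $C$ maps submersively to $C$, since the tangent spaces of $C$ are trivial modules. The resulting open sets cover $C$, and they are disjoint for non-conjugate $\rho'$. Hence $\cZ_\rho$ covers $C$. By uniqueness of $\rho$, an element of $N_Q$ taking a point of $\cZ_\rho$ into $\cZ_\rho$ centralizes $\rho$. Finally, on invariant points the moment map takes values in $(\fn^*)^{\fsl_2}$, so it is the moment map of this centralizer.
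\end{proof}

Note that if $z\ne0$, then $\rho\ne0$ by (a).

\subsection{Classical groups}\label{sec:classical}

We now assume the hypotheses of Theorem \ref{thm:classical}, and fix $z\ne0$ and $\rho$ satisfying (a) and (b). After conjugation, $Q$ is the complexification of a subgroup $Q_0\s S$. Since $\h$ contains $\ft\oplus\ft$, we have $\h_\C=\g^{A_1}\oplus\g^{A_2}$, where $A_i=Z_{\Psi_i}$ for some root subsystems $\Psi_i$. Then
\[
\fr=\g^{k^{-1}A_1k}\cap\g^{A_2},\qquad\nu_k=(\g^{k^{-1}A_1k}+\g^{A_2})^\perp,\qquad\fz=\g^\Delta,
\]
where $\Delta\s K$ is generated by $k^{-1}A_1k$, $A_2$ and $Q_0$.

For each simple factor of $\g$, lift the adjoint image of $\Delta$ to $\SU(n)$, $\mathrm{SO}(n)$ or $\Sp(n)$, and take its centralizer in $\GL_n(\C)$, $\mathrm{O}_n(\C)$ or $\Sp_{2n}(\C)$. Let $Z$ be the product of these centralizers. It preserves $\nu_k^Q$, and $\Lie Z$ is the sum of $\fz$ and some scalars which act trivially. By Schur's lemma, $Z$ is a product of general linear, orthogonal and symplectic groups. Let $E_i$, $i\in I$, be their standard modules, including the duals for the general linear factors, and write $E_i^*=E_{i^*}$. Put $\delta_i=0$, $-1$ or $1$ according to whether the factor is general linear, orthogonal or symplectic.

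The defining representations of the factors of $\g$ are sums of the $E_i$. Each of the modules
\begin{equation}\label{eq:types}
E_i\otimes E_j\ \ (i\ne j),\qquad\Sym^2E_i,\qquad\Lambda^2E_i
\end{equation}
has at most one non-trivial irreducible $Z$-summand. So, after adding summands on which $\fz$ acts trivially, $V^Q$ becomes an orthogonal $Z$-module $V'$ which is a sum of modules \eqref{eq:types} and trivial ones. Let $m_{ij}=m_{ji}$ be the number of summands $E_i\otimes E_j$, and $m_{ii}$ the total number of summands $\Sym^2E_i$ and $\Lambda^2E_i$. Put $M=(m_{ij})$. Let $e(r)\in\Z_{\ge0}^I$ be the vector of multiplicities of $P_r$ in the $E_i$, with $e(-1)=0$.

\begin{lemma}\label{lem:ineq}
For $r\ge1$ we have, coordinatewise,
\[
M\bigl(e(r-1)+e(r+1)\bigr)\ge2e(r).
\]
For $r=0$, this holds in the coordinates $i$ with $\delta_i=1$.
\end{lemma}

\begin{proof}
Let $D_i=\bigoplus_jE_j^{\oplus m_{ij}}$. Contracting the components of $z$ in one $E_i$-slot gives a map
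\[
z_i:E_i^*\too D_i\otimes P_1,
\]
which is $\fsl_2$-equivariant by (a). By Schur's lemma, the form on $V'$ pairs dual modules \eqref{eq:types} by contraction, tensored with a perfect pairing of their multiplicity spaces; we choose it in this way on the trivial summands as well. This gives an invariant perfect pairing between $D_i\otimes P_1$ and $D_{i^*}\otimes P_1$, in which we weight the terms from $\Sym^2E_i$ and $\Lambda^2E_i$ by $2$. Up to a non-zero constant, the moment map of the factor acting on $E_i$ is then the tensor $\langle z_i(\cdot),z_{i^*}(\cdot)\rangle$. This tensor lies in $E_i\otimes E_i^*$, $\Lambda^2E_i$ or $\Sym^2E_i$ for $\delta_i=0$, $-1$ or $1$, that is, in the Lie algebra of the factor. It vanishes, so the images of $z_i$ and $z_{i^*}$ annihilate each other. As $\fsl_2$-modules are self-dual, $D_i\otimes P_1$ contains a copy of $\operatorname{im}z_i\oplus\operatorname{im}z_{i^*}$. It remains to show that $\ker z_i$ is a trivial $\fsl_2$-module, and is zero if $\delta_i=1$.

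The orbit $Z^0z$ is closed, being a component of $N_Qz=Rz\cap(V^Q\otimes P_1)$. The stabilizer of $z$ in $\Lie Z$ is central. So if $\lambda$ is a one-parameter subgroup of $Z$ and $\lim_{t\to0}\lambda(t)z$ exists, then $\lambda$ fixes a point of $Z^0z$, and hence is central in $Z^0$.

If the factor acting on $E_i$ has abelian Lie algebra, then $E_i$ is a trivial $\fsl_2$-module and $\delta_i\ne1$, so we are done. Otherwise, let $0\ne\alpha\in\ker z_i$. All $E_i$-slots of $z$ then lie in the hyperplane $\alpha^\perp$. If $\delta_i=0$, let $\lambda$ have weight $0$ on $\alpha^\perp$ and $-1$ on a complementary line, so that its weights on $E_i^*$ are non-negative. If $\delta_i\ne0$ and $\alpha\in E_i^*\cong E_i$ is isotropic, let $\lambda$ have weight $1$ on $\alpha$, weight $-1$ on a dual isotropic vector, and weight $0$ on their orthogonal complement. In both cases $\lambda$ is not central and $\lim_{t\to0}\lambda(t)z$ exists, a contradiction. Hence $\ker z_i=0$, unless $\delta_i=-1$ and $\ker z_i$ is a non-isotropic line.
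\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Write $[X:r]$ for the multiplicity of $P_r$ in $X$. Condition (b) reads
\begin{equation}\label{eq:b}
[V^Q:r-1]+[V^Q:r+1]=2[\fz:r]\qquad(r\ge1).
\end{equation}
The operation $\psi=\Sym^2-\Lambda^2$ is additive, and $\psi P_r=P_{2r}-P_{2r-2}+\cdots$ involves only even indices. Up to trivial modules,
\[
2V^Q=\sum_{i,j}m_{ij}\,E_i\otimes E_j+\sum_i\varepsilon_i\,\psi E_i,\qquad 2\fz=\sum_i(E_i\otimes E_i+\delta_i\,\psi E_i)
\]
for some integers $\varepsilon_i$. Let $\ell\ge1$ be maximal with $e(\ell)\ne0$, and put $a=e(\ell)$ and $b=e(\ell-1)$.

Take $r=2\ell$ in \eqref{eq:b}. The Clebsch--Gordan formula and Lemma \ref{lem:ineq} give
\[
a\cdot a+\delta\cdot a=2[\fz:2\ell]=[V^Q:2\ell-1]=a\cdot Mb\ge2\,a\cdot a .
\]
Since $\delta_ia_i\le a_i^2$, equality holds throughout. Thus
\begin{equation}\label{eq:top}
a_i=\delta_i=1\quad\text{and}\quad(Mb)_i=2\qquad\text{for all }i\in I_1:=\{i:a_i\ne0\}.
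\end{equation}
For even $r$, the multiplicity of $P_r$ in a symplectic module is even. Hence $\ell$ is odd, and $b_i$ is even whenever $\delta_i=1$.

Suppose that $\ell\ge3$, and put $c=e(\ell-2)$ and $d=e(\ell-3)$. Using $a\cdot a=\delta\cdot a$, we find
\begin{align*}
[V^Q:2\ell-3]&=a\cdot Mb+a\cdot Md+b\cdot Mc,\\
2[\fz:2\ell-2]&=a\cdot a+b\cdot b+2\,a\cdot c+\delta\cdot(b-a)=b\cdot b+\delta\cdot b+2\,a\cdot c .
\end{align*}
Now \eqref{eq:b} with $r=2\ell-2$ and Lemma \ref{lem:ineq} give
\[
b\cdot b+\delta\cdot b+2\,a\cdot c=b\cdot M(a+c)+a\cdot M(b+d)\ge2\,b\cdot b+2\,a\cdot c .
\]
So $\delta\cdot b\ge b\cdot b$, and every non-zero $b_i$ satisfies $b_i=\delta_i=1$. By parity $b=0$, contradicting \eqref{eq:top}. Hence $\ell=1$.

By \eqref{eq:b} with $r=3$, we have $[V^Q:2]=0$, so $m_{ij}=0$ for distinct $i,j\in I_1$. For $i\in I_1$, Lemma \ref{lem:ineq} with $r=0$ then gives $m_{ii}\ge2b_i$. Hence $2=(Mb)_i\ge2b_i^2$, and $b_i=0$ by parity. Thus $E_i=P_1$ for $i\in I_1$, and all other $E_j$ are trivial $\fsl_2$-modules. In particular $[\fz:1]=0$, so $[V^Q:0]=0$ by \eqref{eq:b}. Therefore $V^Q$ is the $P_1$-isotypic part of $V'$, that is,
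\[
V^Q=\bigoplus_{i\in I_1}E_i\otimes U_i,\qquad U_i=\bigoplus_{j\notin I_1}E_j^{\oplus m_{ij}},\qquad\dim U_i=(Mb)_i=2 .
\]
So $C$ is elementary.

By Theorem \ref{thm:cusp}, $C$ is obtained by reducing an open subset of $\bigoplus U_i$ by the centralizer of $\rho$. Its identity component acts through the factors of $Z^0$ outside $I_1$. Each $U_i$ is a symplectic plane and a sum of standard modules. So at most one of these factors acts on it, either as $\C^*$ with weights $\pm1$ or as $\SL_2$. The reduction of $r$ such planes by $\C^*$, minus the origin, is the set of traceless $r\times r$ matrices of rank one, which is the minimal orbit of $\fsl_r$. For $\SL_2$, it is the set of bivectors spanning an isotropic plane in $\C^r$. This is the minimal orbit of $\fso_r$, or two copies of that of $\fsl_2$ if $r=4$. The last claim follows.
\end{proof}

\subsection{Quotients whose strata all come from flats}

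\begin{proof}[Proof of Theorem \ref{thm:flat}]
We show that $\{0\}$ is the only cuspidal stratum. In case (1), $\fz$ is abelian, so $\rho=0$. In case (3), all $\delta_i$ in \S\ref{sec:classical} vanish, so \eqref{eq:top} cannot hold.

Case (2) is the familiar argument for commuting pairs (cf.\ \cite{bllt}). If $\xi,\xi'\in\nu_k$, then $(\Ad_k\xi,-\xi)$ and $(\Ad_k\xi',-\xi')$ are anti-invariant under the involution. Their bracket lies in $\h_\C$, which means that $[\xi,\xi']\in\fr$. By the Kempf--Ness theorem, a point of $Y_F$ is thus represented by a pair with $[u,v]=0$ and $[u,\bar u]+[v,\bar v]=0$, where the bar is conjugation with respect to $\fk$. The Jacobi identity gives
\[
-\|[u,\bar u]\|^2=([u,\bar u],[v,\bar v])=\|[u,\bar v]\|^2 .
\]
So $[u,\bar u]=[v,\bar v]=0$, and $u$ and $v$ have closed $R$-orbits. On a cuspidal stratum both map to $0\in V\sll R$, by Lemma \ref{lem:sl2}. Hence $u=v=0$.

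The isomorphism of posets now follows from Theorem \ref{thm:main}. The principal orbits form a connected dense subset of $K/H$, which lies in one stratum $\D_F$, with $d_F=\dim K/H$. The closure of $\D_F$ contains $K/H$, so it meets every stratum and equals $\D$. Being locally closed, $\D_F$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levi}]
Let $L=Z_K(\eta)$, and identify $K/L$ with the adjoint orbit of $\eta$. Let $k\in K$ and $\xi=\Ad_k\eta$. The first projection identifies $H_k$ with the stabilizer $T_\xi$. If $\Psi$ is the set of roots trivial on $T_\xi$, then $F_k=TK_\Psi k$ and $\xi\in\ft+\fk_\Psi$. So $HF_k$ is the preimage in $K$ of the orbit $X=K_\Psi\cdot\xi$, which meets $\ft$ in a $W_\Psi$-orbit $O\s W\eta$. If an irreducible component $\Psi_1$ of $\Psi$ vanished on $O$, then $T_{\Psi_1}$ would fix $\xi$, contradicting the definition of $\Psi$.

Conversely, let $(\Psi,O)$ be as in the statement, and put $X=K_\Psi\cdot O$. The differences of points of $X$ span an ideal of $\fk_\Psi$, which is all of $\fk_\Psi$ by the condition on $O$. So a general point of $X$ has a non-zero component in each root space of $\Psi$. Its stabilizer is $Z_\Psi$, and its flat gives back $X$. By Lemma \ref{lem:flats}, $[F]\le[F']$ if and only if $X\s X'$. Taking spans of differences and intersections with $\ft$, this is equivalent to $\Psi\s\Psi'$ and $O\s O'$. With Theorem \ref{thm:flat}, this gives the poset. The dimension follows from $d_F=\dim X-\rk\Psi$.

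To identify the stratum, we follow \cite[Proposition 5.9]{m1}. Conjugating $H$ by an element of $1\times K$, we may assume that $\eta'=\eta$. The inclusion $T^*G_\Psi\to T^*G$ is hyperk\"ahler for the restricted inner product, and it intertwines the moment maps of $K_\Psi\times K_\Psi$ and $K\times K$. An element of $\fk_\Psi$ orthogonal to $\ft\cap\fk_\Psi$, or to $\fl\cap\fk_\Psi$, is orthogonal to $\ft$, or to $\fl$. So the inclusion preserves the zero levels and induces a map of quotients.

If we reduce by the second factor first, this map comes from the inclusion $T^*(G_\Psi\cdot\eta)\s T^*(G\cdot\eta)$ of a component of the fixed point set of $Z_\Psi$. Since $T=Z_\Psi T_\Psi$, it gives a bijection from the points of the source with $T_\Psi$-stabilizer $Z_\Psi\cap T_\Psi$ to the points of $\D$ that come from this component and have $T$-stabilizer $Z_\Psi$. Both sets are unions of strata. By Theorem \ref{thm:flat}, each of these strata contains a general point of $X$, and all such points give the same element of $\cF$. So the two sets are the top stratum and the stratum of $(\Psi,O)$. The bijection preserves the three reduced K\"ahler forms, and is thus a hyperk\"ahler isomorphism.
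\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A Grassmannian}

Let $K=\SU(4)$ and $H=T\times\mathrm{S}(\mathrm{U}(2)\times\mathrm{U}(2))$. Then $W\eta$ is the set of vertices of an octahedron. By Theorem \ref{thm:levi}, the strata correspond to its faces and its three equatorial squares, ordered by inclusion:
\[
\begin{array}{c|ccccc}
O&\text{vertex}&\text{edge}&\text{square}&\text{triangle}&W\eta\\\hline
\Psi&\emptyset&A_1&A_1^2&A_2&A_3\\
\text{number of strata}&6&12&3&8&1\\
\text{real dimension}&0&4&8&8&20
\end{array}
\]

\subsection{Quaternionic projective spaces}

Let $K=\Sp(n)$ and
\[
H=\Sp(1)^n\times(\Sp(1)\times\Sp(n-1)),
\]
which has maximal rank. Then $K/H=\mathbb{HP}^{n-1}/\Sp(1)^n$ is a simplex, and $\cF$ is the poset of its faces $\emptyset\ne I\s\{1,\ldots,n\}$. For the face $I$, we have $d_F=|I|-1$ and
\[
R=\SL(E_0)\times\prod_{j\notin I}\SL(E_j),\qquad V=\bigoplus_{j\notin I}E_0\otimes E_j,\qquad E_0\cong E_j\cong\C^2 .
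\]
Let $z=(z_j)\ne0$ be cuspidal, and $J=\{j:z_j\ne0\}$. For $j\in J$, condition (a) forces $\rho$ to act non-trivially on exactly one of $E_0$ and $E_j$. If it is $E_0$, then $z_j=\mathrm{id}\otimes w$ with $w\in E_j$, and the moment map of $\SL(E_j)$ is a non-zero multiple of $w^2$, which is impossible. Hence $z_j=w_j\otimes\mathrm{id}$ with $w_j\in E_0$.

Such a point lies in the zero level if and only if $\sum w_j^2=0$. Its orbit is closed if and only if the $w_j$ span $E_0$, which then requires $|J|\ge4$. Its stabilizer is $\{\pm1\}\times\prod_{j\notin I\cup J}\SL(E_j)$, so it is elementary. For fixed $J$, these points form one stratum, of complex dimension $2|J|-6$; when $|J|=4$, the two families of isotropic planes are exchanged by $-1\in\SL(E_j)$. The group $N_F$ normalizes each factor of $R$, and so fixes $J$.

The strata of $\D$ thus correspond to the pairs $(I,J)$ of disjoint sets with $I\ne\emptyset$, and $J=\emptyset$ or $|J|\ge4$. Their real dimensions are $4(|I|-1)$ and $4(|I|+|J|-4)$, respectively. The stratum with $|I|=n$ is open, of dimension $4(n-1)$. If $J\ne\emptyset$ is the complement of $I$, then the stabilizer is the kernel of the action, so the stratum is also open. Hence, for $n\ge5$, the quotient has $\sum_{j=4}^{n-1}\binom nj$ further irreducible components of real dimension $4(n-4)$.

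\subsection{A principal $\fsl_2$-triple}

Let $K=\SU(2m+1)$ and
\[
H=(\SU(m)\times\SU(m+1))\times\mathrm{S}(\mathrm{U}(m)\times\mathrm{U}(m+1)).
\]
At $k=1$, we have $R=\SL(P_{m-1})\times\SL(P_m)$, and $V$ is the sum of $\operatorname{Hom}(P_{m-1},P_m)$ and its dual. Let $\rho$ be the principal homomorphism, and let $z$ be the multiplication map $P_{m-1}\otimes P_1\to P_m$. It is $\SU(2)$-invariant and $\fr$ has no invariants, so the real and complex moment maps vanish at $z$. The only endomorphisms of this Kronecker module are scalars, so $Q=1$. Moreover,
\[
V\otimes P_1=2\,P_{m-1}\otimes(P_{m+1}+P_{m-1})=2\fr+2P_0 .
\]
By Theorem \ref{thm:cusp}, $z$ lies on a cuspidal stratum of real dimension $4$, and it is not elementary for $m\ge2$. Since $H$ has corank one, the hypothesis of maximal rank cannot be dropped from Theorem \ref{thm:classical} or from Theorem \ref{thm:flat}(3).

\end{document}
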